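\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem*{intro}{Theorem 1}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{basic}[theorem]{Basic Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\title{On the classification of hyperbolic root systems of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikulin classified the maximal hyperbolic root systems of elliptic or parabolic type in rank $3$. We extend this classification to rank $4$. Up to duality, exactly $71$ main hyperbolic lattices of rank $4$ are reflective of elliptic type, and exactly $4$ are reflective of parabolic type. Of the former, $22$ are anisotropic. This completes the list of anisotropic main lattices of elliptic type in all ranks $\ge3$. The proof rests on a closed formula for the Euler characteristic of the symmetry group of the fundamental polyhedron.
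\end{abstract}

\maketitle

\section{Introduction}

A maximal hyperbolic root system of restricted arithmetic type with a generalized lattice Weyl vector consists of all primitive roots of a reflective hyperbolic lattice $S$. Let $\M$ be a fundamental polyhedron of the reflection group $W(S)$, and let $A\subset O^+(S)$ be its stabilizer. The lattice is reflective of \emph{elliptic type} if $A$ is finite. It is reflective of \emph{parabolic type} if $A$ is infinite and a subgroup of finite index fixes a non-zero isotropic vector of $S$.

Nikulin reduced the case of rank $3$ to a class of lattices with large automorphism groups, which he called \emph{main}. He proved that exactly $122$ main lattices of rank $3$ have elliptic or parabolic type \cite[Basic Theorem 2.3.2.1]{N1}, \cite{N2}. All of them are elliptic, and $99$ are anisotropic. Allcock \cite{A} later found all lattices of rank $3$ and elliptic type.

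In rank $4$ the following is known.

\begin{itemize}
\item Scharlau and Walhorn \cite{SW} gave a list of $49$ \emph{isotropic} lattices of elliptic type. According to \cite{ADFKW}, they did not claim a full proof of completeness; Scharlau and Allcock have since announced proofs.
\item Belolipetsky and Mcleod \cite{BM} found the Bianchi groups and extended Bianchi groups of elliptic and of parabolic type.
\item For \emph{anisotropic} lattices, Vinberg \cite{V3} and Bogachev \cite{B1}, \cite{B2} settled the cases where the reflections in roots of square $-2$, or of squares $-1$ and $-2$, already generate a subgroup of finite index. The general anisotropic case is left open in \cite{B2}, and we know of no later solution.
\end{itemize}

We define main lattices of rank $4$ in Sect.~2.1. The automorphism group of every hyperbolic lattice of rank $4$ embeds in that of a main one. We prove the following.

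\begin{intro}
Up to isomorphism and duality, there are exactly $75$ main hyperbolic lattices of rank $4$ which are reflective of elliptic or parabolic type. They are $22$ anisotropic lattices of elliptic type, $49$ isotropic lattices of elliptic type, and $4$ lattices of parabolic type.
\end{intro}

The lists are in Basic Theorem \ref{basic}, which also determines all main lattices with virtually abelian $A$. Every hyperbolic lattice of rank $\ge5$ is isotropic. Hence Nikulin's $99$ lattices and our $22$ account for all maximal cocompact arithmetic reflection groups over $\Q$, in all dimensions $\ge2$.

The proof uses neither narrow parts of polyhedra nor Vinberg's algorithm. In Sect.~1 we show that in rank $4$ the Euler characteristic $\chi(A)$, together with the cusps, decides the reflective type. In Sect.~3 we express $\chi(A)$ by Legendre symbols. This is close in spirit to Nikulin's count of central symmetries in \cite{N2}, but no class numbers occur. In Sect.~4 we solve the inequality $\chi(A)\ge0$. The last step is an evaluation of the formula on an explicit finite list, for which the data are in Tables 4 and 5.

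We do not classify the hyperbolic type or the non-main lattices of rank $4$, and we do not treat higher ranks. For the elliptic type in ranks $5$ and $6$ see \cite{SW} and \cite{T}.

\section{The Euler characteristic of the group of symmetries}

\subsection{Notation}
Let $S$ be a lattice of signature $(1,3)$. Put $V=S\otimes\Q$, $S_p=S\otimes\Z_p$ and
$$Q(x)=-x^2/2,$$
so that $Q$ is positive on roots. We describe lattices by the form $Q$. Thus $[a_1,\dots,a_k]$ is the form $\sum a_ix_i^2$, the lattice $U$ has the form $xy$, and $L(\lambda)$ is $L$ with its form multiplied by $\lambda$. We use the standard facts on quadratic forms and quaternion algebras from \cite{OM} and \cite{Vg}.

The group $\Gamma=O^+(S)\cong O(S)/\{\pm1\}$ acts on hyperbolic $3$-space with finite covolume, and $\Gamma=W(S)\rtimes A$. For a root $\alpha$ we denote its reflection by $s_\alpha$, its mirror by $\Ha_\alpha$ and its stabilizer by $\Gamma_\alpha$. A \emph{cusp} is a point at infinity given by an isotropic vector of $S$.

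In this section we assume:
\begin{itemize}
\item[$(*)$] $S$ has a root, and each cusp lying on a mirror lies on two non-parallel mirrors.
\end{itemize}
The cusps of the closure $\overline\M$ which lie on mirrors are then the infinite vertices of $\M$. Their stabilizers $A_c$ are finite. We use the following quantities:
\begin{itemize}
\item $v_{ijk}$, the number of $A$-orbits of finite vertices of $\M$ with dihedral angles $\pi/i,\pi/j,\pi/k$;
\item $\varphi$, the number of $\Gamma$-orbits of ordered triples of pairwise perpendicular mirrors;
\item $\mathfrak a=\sum\operatorname{area}(\Ha_\alpha/\Gamma_\alpha)$, summed over the $\Gamma$-orbits of mirrors. This is the area of $\partial\M/A$.
\end{itemize}
If $A_0\subset A$ is torsion-free of finite index, then $\chi(A)=\chi(A_0)/[A:A_0]$. We put
$$e(S)=48\,\chi(A).$$

\subsection{The criterion}

\begin{proposition}\label{crit}
Under $(*)$ we have
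\begin{equation}\label{GB}
e(S)=\varphi+8v_{223}+4v_{226}+3(v_{224}+v_{234})+12v_{233}+8v_{234}
+\sum_c\frac{24}{|A_c|}-\frac{12\,\mathfrak a}{\pi},
\end{equation}
where $c$ runs over the orbits of infinite vertices. Moreover:
\begin{enumerate}
\item $S$ has elliptic type if and only if $e(S)>0$, and then $e(S)=48/|A|$;
\item $A$ is infinite and virtually abelian if and only if $e(S)=0$;
\item $S$ has parabolic type if and only if $e(S)=0$ and some cusp lies on no mirror.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a $\Gamma$-invariant family of disjoint open horoballs at the cusps, each meeting only the mirrors through its center. Removing them from $\M$ leaves a contractible $3$-manifold $\M_0$, on which $A$ acts cocompactly. Let $A_0\subset A$ be torsion-free, orientation-preserving and of finite index. Then $\chi(\partial\M_0/A_0)=2\chi(A_0)$.

The cusps lying on no mirror contribute tori to $\partial\M_0/A_0$. The remaining part $\Sigma$ is non-empty. It is homeomorphic to $\partial\M/A_0$ with the infinite vertices filled in. The surface $\partial\M/A_0$ is hyperbolic with cone points. Its cone angle $\vartheta_v$ at a vertex $v$ is the perimeter of the spherical triangle cut out by $\M$ at $v$. The Gauss--Bonnet formula gives
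$$2\chi(A)=\sum_v\frac{1-\vartheta_v/2\pi}{|A_v|}+\sum_c\frac1{|A_c|}-\frac{\mathfrak a}{2\pi}.$$
Since $A$ contains no reflection, $A_v$ is trivial, except that it may have order $3$ at a vertex $(2,2,2)$. Formula \eqref{GB} now follows from this table.
$$
\begin{array}{l|cccccc}
\text{vertex}&222&223&224&226&233&234\\ \hline
\vartheta_v/\pi&3/2&4/3&5/4&7/6&1&3/4\\
24(1-\vartheta_v/2\pi)/|A_v|&6/|A_v|&8&9&10&12&15\\
\text{contribution to }\varphi&6/|A_v|&0&6&6&0&4
\end{array}
$$

If $A$ is finite, then $\chi(A)=1/|A|$. Suppose that $A$ is infinite. A spherical component of $\Sigma$ would lift to a compact component of $\partial\M_0$. A contractible $3$-manifold with a compact boundary component is compact, so this is impossible. Hence $\chi(A)\le0$, which proves (1).

An infinite virtually abelian group has $\chi=0$. Conversely, let $\chi(A)=0$. Then every component of $\Sigma$ is a torus. Let $\Omega$ be a component of the union of $\partial\M$ with the infinite vertices. It is open in the $2$-sphere bounding the convex body $\overline\M$ in the Klein model. Its stabilizer in $A_0$ is a quotient of $\Z^2$, so the limit set $\Lambda$ of this stabilizer has at most two points. The stabilizer acts cocompactly on $\Omega$, so $\overline\Omega\setminus\Omega\subset\Lambda$. The complement of $\Lambda$ in the sphere is connected, hence equals $\Omega$. The limit set of $A$ lies in this sphere and misses $\Omega$. It therefore has at most two points, and $A$ is virtually abelian. This proves (2).

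If $S$ has parabolic type, then $A$ is infinite and virtually abelian. The fixed cusp lies in $\overline\M$ and has infinite stabilizer, so it lies on no mirror. Conversely, suppose that $e(S)=0$ and that a cusp $c$ lies on no mirror. We may assume that its horoball lies in $\M$. Then $\Gamma_c\subset A$, so $A$ contains parabolic elements fixing $c$. Being virtually abelian, $A$ fixes $c$. This proves (3).
\end{proof}

We also need the analogous inequality on a single mirror. Let $c_k$ be the number of corners of angle $\pi/k$ of the orbifold $\Ha_\alpha/\Gamma_\alpha$. Let $c_\infty$ be the number of cusps on its boundary. A connected compact surface with boundary has Euler characteristic at most $1$. The Gauss--Bonnet formula therefore gives
\begin{equation}\label{GB2}
6c_2+8c_3+9c_4+10c_6+12c_\infty-\tfrac{12}{\pi}\operatorname{area}(\Ha_\alpha/\Gamma_\alpha)\le24 .
\end{equation}
(If there is no boundary, this is trivial.) The triples whose first mirror lies in the orbit of $\Ha_\alpha$ contribute $2(c_2+c_4+c_6)$ to $\varphi$.

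\section{Reflective lattices of rank $4$ and of elliptic or parabolic type: formulations}

\subsection{The reduction to main lattices}

\begin{definition}\label{main}
A hyperbolic lattice $S$ of rank $4$ is \emph{main} if it is even and satisfies two conditions:
\begin{itemize}
\item $\det S=-\Delta N^2$, where $-\Delta$ is the discriminant of an imaginary quadratic field, and $N$ is square-free and prime to $\Delta$;
\item for each $p\mid N$ we have $S_p=E'_p\oplus E_p(p)$, with $E'_p$ and $E_p$ even unimodular of rank $2$.
\end{itemize}
\end{definition}

For square-free $m$, the \emph{$m$-dual} of $S$ is $(S^*\cap\frac1mS)(m)$, as in \cite[Sect.~2.2]{N1}. The next proof follows the reduction given there.

\begin{proposition}\label{red}
For every hyperbolic lattice $S_1$ of rank $4$ there are an $O(S_1)$-invariant lattice $L\subset S_1\otimes\Q$ and a rational $\lambda>0$ such that $S=L(\lambda)$ is main.
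\end{proposition}

\begin{proof}
Among the invariant even lattices $L(\lambda)$ choose one, $S$, with least $|\det S|$. Its discriminant group has no non-zero subgroup which is isotropic for $Q\bmod\Z$ and invariant under all isometries.

Let $p$ be odd and let $p^t$ be the exponent of $D=S_p^*/S_p$. If $t\ge2$, then $p^{t-1}D$ is such a subgroup. So $t\le1$. The rank of $D$ is at most $2$, since otherwise the $p$-dual has smaller determinant.

Let $p=2$. If all products in $S$ were even, then $Q\bmod2$ would be additive, and its kernel with the form $Q/2$ would have smaller determinant. So either $S_2$ is unimodular, or $S_2=E'\oplus C$ with $E'$ unimodular of rank $2$ and all products in $C$ even. In the second case let $2^t$ be the exponent of $D=C^*/C$. If $t\ge3$, then $2^{t-1}D$ is isotropic. If $D\cong(\Z/4)^2$, then $Q\colon 2D\to\frac12\Z/\Z$ is additive with non-zero kernel. Hence $C$ is $E(2)$ with $E$ even unimodular, or $[a,b]$, or $[a,2b]$, with $a,b$ odd. The lattice $[a,b]$ with $4\mid a+b$ is excluded, since its discriminant group has a unique non-zero isotropic element. In all remaining cases $S$ is main.
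\end{proof}

If $S_1$ has elliptic type, then so has $S$. If $S_1$ has parabolic type, then $S$ has elliptic or parabolic type \cite[Sects.~1.4, 2.1]{N1}.

\subsection{Invariants of main lattices}
Let $\Nm$ be the norm form on the ring of integers $\mathcal O$ of $\Q(\sqrt{-\Delta})$. We write $(\ ,\ )_p$ for the Hilbert symbol. We attach signs $\ve_p$ to a main lattice $S$.
\begin{itemize}
\item If $p\mid\Delta$, then $S_p$ is a maximal even lattice, so $S_p\cong U\oplus(\mathcal O_p,u\Nm)$ for a unit $u$. Put $\ve_p=(u,-\Delta)_p$.
\item If $p\mid N$, put $\ve_p=1$ if $E_p\cong U$, and $\ve_p=-1$ otherwise.
\item If $p\nmid\Delta N$, put $\ve_p=1$.
\end{itemize}
In each case $\ve_p$ is the invariant of the Clifford algebra of $V\otimes\Q_p$. The corresponding invariant for the form $mQ$ is
$$\ve_p(m)=\ve_p\cdot(m,-\Delta)_p .$$

\begin{proposition}\label{inv}
The isomorphism classes of main lattices correspond bijectively to the triples $(\Delta,N,\ve)$, where $\ve=(\ve_p)_{p\mid\Delta N}$ and $\prod\ve_p=1$. For $m\mid N$ the $m$-dual is main, with invariants $(\Delta,N,\ve(m))$. The lattice is anisotropic at $p$ if and only if $p\mid N$, the prime $p$ splits in $\mathcal O$, and $\ve_p=-1$.
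\end{proposition}

\begin{proof}
The triple determines every $S_p$. The product formula is the only condition for the existence of a rational space with these completions. Each $S_p$ has a summand which is a rescaled even unimodular plane, so all units are spinor norms of rotations of $S_p$. By Eichler's theorem on indefinite lattices the genus has one class. The other statements are read off from $S_p$.
\end{proof}

Dual lattices have the same automorphism group. ``Up to duality'' will mean up to $m$-duality for $m\mid N$.

\subsection{The classification}

\begin{basic}\label{basic}
Up to isomorphism and duality, the main hyperbolic lattices of rank $4$ are divided as follows.
\begin{enumerate}
\item The $22$ anisotropic lattices of Table 1 and the $49$ isotropic lattices of Table 2 are reflective of elliptic type.
\item The $4$ lattices $U\oplus K$, where $K$ has one of the Gram matrices
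$$-\begin{pmatrix}4&1\\1&6\end{pmatrix},\quad
-\begin{pmatrix}4&1\\1&8\end{pmatrix},\quad
-\begin{pmatrix}6&2\\2&10\end{pmatrix},\quad
-\begin{pmatrix}10&4\\4&12\end{pmatrix},$$
are reflective of parabolic type. They have $N=1$ and $\Delta=23,31,56,104$.
\item For the other $40$ lattices of Table 3, the group $A$ has a subgroup of finite index generated by one loxodromic element.
\item For every other main lattice, $A$ contains a non-abelian free group.
\end{enumerate}
In particular, \textup{(1)} and \textup{(2)} are the complete lists of elliptic and of parabolic type.
\end{basic}

The proof occupies Sects.~3 and 4.

\begin{corollary}
Every maximal arithmetic reflection group over $\Q$ in hyperbolic $3$-space is conjugate to $W(S)$ for a lattice $S$ of Table 1 or 2. The cocompact arithmetic reflection groups over $\Q$ in this space form exactly $16$ commensurability classes.
\end{corollary}

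\begin{proof}
By Vinberg \cite{V1}, an arithmetic reflection group over $\Q$ in this space has finite index in $O^+(S_1)$ for a hyperbolic lattice $S_1$ of rank $4$. By Proposition \ref{red} it lies in $W(S)$ for a main lattice $S$ of elliptic type. Its commensurability class corresponds to the similarity class of $V$, that is, to $\Delta$ together with the set of anisotropic primes. Table 1 contains $16$ such pairs.
\end{proof}

\begin{remark}
The proof does not use earlier classifications, so they provide checks. The number $49$ is the one found in \cite{SW}. The lattices with $N=1$ and all $\ve_p=1$ give the extended Bianchi groups of $\Q(\sqrt{-m})$. For these our lists give elliptic type for $m\le21$ and $m=30,33,39$, and parabolic type for $m=23,31$, as in \cite{BM}.
\end{remark}

\section{The invariant $e(S)$ of a main lattice}

\subsection{Symbols and the formula}
A \emph{symbol} $t$ consists of an odd square-free number $n\ge1$, its \emph{level}, and signs $\eta_p$ for $p\mid n$. We list the signs in increasing order of $p$. Thus $15^{+-}$ has $\eta_3=1$ and $\eta_5=-1$. We attach the following numbers to $t$.
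\begin{itemize}
\item $\theta=\prod\eta_p$ and $P=\prod(p+\eta_p)/2$.
\item $F_0$ is the number of pairs $(a,b)$ of natural numbers with least common multiple $n$ and with $(a,b)_p=\eta_p$ for all $p\mid n$. The number $F_1$ is defined in the same way, with least common multiple $2n$.
\item $\kappa=1$ if all $\eta_p=1$, and $\kappa=0$ otherwise.
\item $\sigma=3$ if $\eta_p=\leg{-1}p$ for all $p\mid n$, and $\sigma=0$ otherwise.
\item If $\eta_p=\leg{-3}p$ for all $p\mid n$ other than $3$, then $\tau=8$ for $3\nmid n$ and $\tau=4$ for $3\mid n$. Otherwise $\tau=0$. We put $\tau_\pm=\tau$ if $\theta=\pm1$, and $\tau_\pm=0$ if $\theta=\mp1$.
\end{itemize}
Define
\begin{align*}
f_1(t)&=2F_0+\tau+6\kappa-2P\qquad\text{(only for $\theta=1$)},\\
f_2(t)&=F_0+F_1+\tau_-+\sigma+6\kappa-(2+\theta)P,\\
f_4(t)&=3F_0+F_1+\tau_++\sigma+12\kappa-(4+\theta)P,\\
f_8(t)&=F_0+3F_1+\tau_-+\sigma+12\kappa-(8+\theta)P.
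\end{align*}

Let $S$ be main with invariants $(\Delta,N,\ve)$. A square-free divisor $m$ of $\Delta N$ is \emph{admissible} if $\ve_p(m)=1$ for every odd $p\mid\gcd(m,\Delta)$. For such $m$ write
$$\Delta N/\gcd(m,\Delta)=qn,\qquad q=q(m)\in\{1,2,4,8\},\quad n\text{ odd}.$$
Let $t(m)$ be the symbol of level $n$ with signs $\ve_p(m)$. By the product formula it has $\theta=\ve_2(m)$.

Let $w$ be the number of $j\mid N$ with $\ve_p(j)=\leg{-2}p$ for all odd $p\mid\Delta$. If $N>2$, put $z=0$. If $N\le2$, put $z=12w$ for odd $\Delta N$ and $z=8w$ for even $\Delta N$.

\begin{theorem}\label{formula}
Every main lattice satisfies $(*)$, and
\begin{equation}\label{e}
e(S)=\sum_{m\text{ admissible}}f_{q(m)}(t(m))+z .
\end{equation}
For $\Delta=3$ and $\Delta=4$ one must add $6\kappa$ to $f_1$ and $f_2$.
\end{theorem}

We prove this in Sects.~3.2--3.7 by computing the terms of \eqref{GB}. Let $\mathcal G$ be the set of lattices in $V$ belonging to the genus of $S$. Membership in $\mathcal G$ is a local condition. Since $V$ determines $\ve$, it only asks for the local shape in Definition \ref{main}, with the given $\Delta$ and $N$.

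By Proposition \ref{inv}, $O(V)$ is transitive on $\mathcal G$. Let $\xi$ be a configuration of isometries of $V$. Then the $O(S)$-classes of conjugates of $\xi$ which preserve $S$ correspond to the orbits of the stabilizer of $\xi$ on the $\xi$-invariant lattices in $\mathcal G$. All counts below use this correspondence.

\subsection{Mirrors}\label{mirrors}
Let $\alpha$ be a primitive root and $m=Q(\alpha)$. Then $\alpha/m$ has order $m$ in $S^*/S$. The exponent of this group is square-free, except for a factor $4$ when $8\mid\Delta$. In that case $Q$ has exact denominator $8$ on elements of order $4$, which excludes $4\mid m$. So $m$ is a square-free divisor of $\Delta N$. The same argument applies to $|Q(\alpha)|$ if $\alpha$ is primitive, $Q(\alpha)<0$ and $s_\alpha\in O(S)$.

Fix such a divisor $m$ and $\alpha\in V$ with $Q(\alpha)=m$. Let $B$ be the even Clifford algebra of $\alpha^\perp$. It is an indefinite quaternion algebra with invariants $\ve_p(m)$. Put
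$$G=SO(\alpha^\perp)=B^\times/\Q^\times,$$
and let $Y$ be the set of $s_\alpha$-invariant lattices in $\mathcal G$. Each of them has $\alpha$ as a primitive root. The orbits of mirrors with $Q=m$ correspond to the $G$-orbits on $Y$, and the groups $\Gamma_\alpha$ correspond to the stabilizers. We write $G_p$ and $Y_p$ for the local objects.

Call $p$ \emph{tame} unless $p=2$ and $2\mid\Delta$. Let $p$ be tame, $L\in Y_p$ and $T=L\cap\alpha^\perp$. If $p\mid N$, we may assume $p\nmid m$ by duality. Then $\alpha$ lies in a summand isomorphic to $E'_p$. With $u$ a unit and $E$ an even unimodular plane, we have
$$T\cong\begin{cases}U\oplus[u]&\text{if }p\nmid qn,\\ E\oplus[pu]&\text{if }p\mid\Delta,\ p\nmid m,\\ E(p)\oplus[u]&\text{if }p\mid N.\end{cases}$$
The set $Y_p$ is empty only if $p\mid\gcd(m,\Delta)$ and $\alpha^\perp$ is anisotropic at $p$. This is the origin of admissibility, which we assume from now on.

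The space $\alpha^\perp$ determines $T$ up to isometry, and $T$ determines $L$. Indeed, for odd $p$ we have $L=\Z_p\alpha\oplus T$. For $p=2$ we adjoin $(\alpha+x)/2$, where $x$ generates $[u]$; the class of $x/2$ is canonical, being the characteristic element of $T^*/T$.

Thus $Y_p=G_p/SO(T)$. The group $SO(T)$ is the image of the normalizer of a hereditary order of $B_p$, of reduced discriminant $1$ if $p\nmid qn$ and $p$ otherwise. For tame $p$ we can therefore identify $Y_p$ with
\begin{itemize}
\item the set of vertices of the tree of $PGL_2(\Q_p)$, if $p\nmid qn$;
\item the set of its edges, if $p\mid qn$ and $\ve_p(m)=1$;
\item one point, if $p\mid qn$ and $\ve_p(m)=-1$.
\end{itemize}

\subsection{The area}\label{area}
Normalize the Haar measure on $G_p$ so that $PGL_2(\Z_p)$ has volume $1$ in the split case, and $G_p$ has volume $2/(p-1)$ in the non-split case. These two measures correspond under inner twisting. Put
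$$\mu_p=\sum_{y\in G_p\backslash Y_p}\operatorname{vol}(G_{p,y})^{-1}.$$
By Eichler's formula, the full normalizer of a maximal order of discriminant $D$ has coarea $\frac\pi6\prod_{p\mid D}\frac{p-1}2$. The total coarea attached to an adelic orbit is inversely proportional to the volume of its stabilizer. So the mirrors with $Q=m$ contribute $\frac\pi6\prod_p\mu_p$ to $\mathfrak a$. For tame $p$, Sect.~\ref{mirrors} gives $\mu_p=1$ if $p\nmid qn$, and $\mu_p=(p+\ve_p(m))/2$ otherwise.

Let $2\mid\Delta$, and let $\Delta_2\in\{4,8\}$ be the $2$-part of $\Delta$. We claim that
\begin{equation}\label{mu}
\mu_2=(q+\ve_2(m))/2 .
\end{equation}
This is a local statement, and we allow any $m\in\Z_2\setminus4\Z_2$.

The $G_2$-orbits on $Y_2$ correspond to the $O(S_2)$-orbits of roots with $Q=m$. Let $\delta(m)$ be the density of these roots, that is, their volume for the form $dx/dQ$. Multiplication by $\sqrt m$ identifies the quadrics $Q=1$ and $Q=m$, and multiplies this form by $m$. Hence $\mu_2=C\,|m|_2^{-1}\delta(m)$, orbit by orbit, with $C$ independent of $m$.

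Write $S_2=U\oplus(\mathcal O_2,u\Nm)$ and $\psi(x)=(ux,-\Delta)_2$, so that $\psi(m)=\ve_2(m)$. On $\Z_2$ the form $u\Nm$ has density $1+\psi$, and the form $xy$ has density $\frac12\sum_{j\ge0}1_{2^j\Z_2}$. The character $(\cdot,-\Delta)_2$ has conductor $\Delta_2$. By convolution, for $2^i\le\Delta_2$ the form $2^ixy+u\Nm$ has density $1+2^i\psi(x_0)/\Delta_2$ at a unit $x_0$.

For odd $m$ every vector with $Q=m$ is a root, so $\delta(m)=1+\psi(m)/\Delta_2$. Let $\varpi$ be a prime element of $\mathcal O_2$. For even $m$ the roots are the vectors with $Q=m$ in $2U\oplus\varpi\mathcal O_2$. This sublattice has index $8$, and on it $Q/2$ has the shape above with $i=1$. So $\delta(m)=\frac14(1+2\psi(m)/\Delta_2)$. In both cases
$$\mu_2=C\,(q+\ve_2(m))/\Delta_2 .$$

To find $C$, take $m$ with $\psi(m)=1$, odd if $\Delta_2=4$ and even if $\Delta_2=8$. Consider the roots in $2U\oplus\mathcal O_2$, respectively $4U\oplus\varpi\mathcal O_2$. They are the roots which split off from $S_2$, and their complement is isomorphic to $U\oplus[u']$ for a unit $u'$. So they form one orbit, which contributes $1$ to $\mu_2$. Their density is $1/2$, respectively $1/8$. Thus $C=\Delta_2/2$, which proves \eqref{mu}.

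The contribution of $m$ to $12\mathfrak a/\pi$ is therefore $2P$ if $q=1$, and $(q+\theta)P$ if $q>1$. In particular, roots exist for every admissible $m$, for instance for $m=1$.

\subsection{Perpendicular triples}\label{frames}
A triple of perpendicular mirrors defines an orthogonal basis of $V$ consisting of primitive vectors $\alpha_1,\dots,\alpha_4$ of $S$. Its values of $Q$ are $m_1=m,m_2,m_3,-m_4$, where the $m_i$ are square-free and $\Delta m_1m_2m_3m_4$ is a square. By Witt's theorem the bases with given $m_i$ form at most one $O(V)$-orbit. The stabilizer of the triple consists of the sign changes. So we must count the lattices $L\in\mathcal G$ invariant under sign changes.

For odd $p$ the only candidate is $L_p=\bigoplus\Z_p\alpha_i$. It has the right shape if and only if $p$ divides none, one or two of the $m_i$, according as $p\nmid\Delta N$, $p\mid\Delta$ or $p\mid N$. Let $a$ and $b$ be the square-free parts of $\Delta mm_2$ and $\Delta mm_3$. The conditions just found say that the odd part of $\operatorname{lcm}(a,b)$ is $n$.

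The even Clifford algebra of $[m_2,m_3,-m_4]$ is $(a,b)$. So the basis exists if and only if $(a,b)\cong B$. By reciprocity this means $(a,b)_p=\ve_p(m)$ for $p\mid n$. These are the pairs counted by $F_0$ and $F_1$.

The lattice $L_2$ is generated by the $\alpha_i$ and the vectors $\frac12\sum_{i\in I}\alpha_i$, where $I$ runs through a binary code. Every word $I$ must be \emph{good}, meaning $\sum_{i\in I}Q(\alpha_i)\equiv0\bmod4$. Let $k$ be the number of even $m_i$. The determinant forces the dimension of the code to be $2$ if $\Delta N$ is odd, and $\lfloor k/2\rfloor+1$ otherwise. For $k\ge2$ the good words form a code of exactly this dimension.

\emph{Case $\Delta N$ odd.} Here $k=0$ and $\prod Q(\alpha_i)\equiv1\bmod4$. The $Q(\alpha_i)$ are not all congruent modulo $4$, since $(a,b)_2=1$. So their residues are $1,1,3,3$, and there are two codes. The contribution to $\varphi$ is $2F_0$.

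\emph{Case $2\mid N$.} For $k=0$ the code must be generated by $\{1,2,3,4\}$, since otherwise some $\alpha_i$ splits off. So there is one code for each $k\in\{0,2,4\}$. The odd part of $\prod Q(\alpha_i)$ is $\equiv1\bmod4$, and it follows in each case that $2Q$ is integral on $L_2^*$. So $L_2$ has the required shape. The contribution is $F_0+F_1$.

\emph{Case $2\mid\Delta$.} For $k=0$ the residues are $1,1,1,3$ or $3,3,3,1$. For $k=1$ each pair of indices with odd $m_i$ lies in exactly one good word. So there are three codes for $k\le1$, and one for $k\ge2$. If $q=2$, then $k\ge2$ always. If $q=4$, then $k\le1$ exactly when $ab$ is odd. If $q=8$, then $k\le1$ exactly when $ab$ is even. The contributions are $F_0+F_1$, $3F_0+F_1$ and $F_0+3F_1$.

\subsection{Rotations of order $3$ and $4$ in a mirror}\label{rot}
A vertex $(2,2,3)$ or $(2,2,6)$ has one mirror perpendicular to an axis of order $3$. A vertex $(2,2,4)$ or $(2,3,4)$ has one orbit of mirrors perpendicular to an axis of order $4$. No other vertex has such a mirror.

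Let $R$ be $\Q(\sqrt{-3})$, respectively $\Q(\sqrt{-1})$. The group $G$ contains an element $r$ of order $3$, respectively $4$, if and only if $R$ embeds in $B$. All subgroups $\langle r\rangle$ are then conjugate, with centralizer $R^\times/\Q^\times$. We determine the fixed sets $Y_p^r$.

Let $p$ be tame and prime to the order of $r$. If $p\nmid qn$, then $Y_p^r$ is one vertex or the vertices of an apartment. If $p\mid qn$, then $r$ exists locally and has a fixed point exactly when $\ve_p(m)$ equals $\leg{-3}p$, respectively $\leg{-1}p$. Here $\leg{-3}2=-1$. The set $Y_p^r$ is then one point or the edges of an apartment.

If $p$ divides the order of $r$, then $R$ always embeds in $B_p$. In the tree at $3$, an element of order $3$ fixes just one edge and its two ends, which $\sqrt{-3}$ interchanges. In the tree at $2$, an element of order $4$ inverts one edge and fixes no vertex.

Now let $p=2$ divide $\Delta$, and let $V_r\subset V\otimes\Q_2$ be the plane rotated by $r$.

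\emph{Order $3$.} Write $V_r\cong[j,3j]$. An invariant lattice is the sum of its intersections with $V_r$ and $V_r^\perp$. Both planes are anisotropic, so each has a unique maximal lattice. Their sum has the right determinant exactly when $j$ has even valuation. Since $B_2=(-3,\,3j\Delta m)$, this means $\theta=-1$ for $q=2,8$, and $\theta=1$ for $q=4$. In these cases $Y_2^r$ is one point, and otherwise it is empty.

\emph{Order $4$.} Let $L\in Y_2^r$. The intersection of $L$ with $V_r$ and its projection to $V_r$ are $\Z_2[r]$-modules of rank one. Since $(1-r)L\subset L\cap V_r$, the first has index at most $2$ in the second. Hence every isometry of the anisotropic plane $V_r$ preserves $L$. This plane has an orthogonal basis $\beta,r\beta$ with $Q(\beta)\equiv2\bmod4$. Complete $\alpha,\beta,r\beta$ to an orthogonal basis. By the case $k\ge2$ of Sect.~\ref{frames}, exactly one lattice of the right shape is invariant under its sign changes. Being unique, this lattice is $r$-invariant. So $Y_2^r$ is one point.

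In all cases $R_p^\times$ is transitive on $Y_p^r$, and the units of $R_p$ act trivially. Since $R$ has class number one, $R^\times$ is transitive on $Y^r$. So there is at most one class of such rotations. The normalizer of $\langle r\rangle$ also acts on $Y^r$. Hence the stabilizer of any $y\in Y^r$ contains an element inverting $r$. This element is a reflection of $\Ha_\alpha$, so the center of $r$ is a vertex.

For order $3$, the vertex has type $(2,2,6)$ exactly when $\sqrt{-3}$ fixes $y$, that is, when $3\mid n$. So the contribution of $m$ to $8v_{223}+4v_{226}$ is $\tau,\tau_-,\tau_+,\tau_-$ for $q=1,2,4,8$. Its contribution to $3(v_{224}+v_{234})$ is $0$ for $q=1$ and $\sigma$ otherwise.

\subsection{The vertices $(2,3,3)$ and $(2,3,4)$}
The stabilizer of such a vertex contains a unique reflection subgroup of type $A_3$. Let $X$ be its root lattice, whose roots have $Q=j$, and let $L\in\mathcal G$ be invariant.

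For odd $p$ the group $W(A_3)$ is irreducible on $X/pX$, and its Klein subgroup has no fixed vector in $X$. So $X_p$ is an orthogonal summand of $L_p$, and it determines $L_p$. As $X_p$ is a rescaled unimodular lattice of rank $3$, we get $p\nmid jN$. Thus $N\le2$ and $j\le2$. If $2\mid\Delta$, the products of roots with even $Q$ are divisible by $4$, so $j=1$. Hence $j\mid N$ in all cases, and by duality we may take $j=1$.

For odd $p$ we have $X\otimes\Q_p\cong U\oplus[-2]$. By reciprocity, $X$ embeds in $V$ if and only if $\ve_p=\leg{-2}p$ for all odd $p\mid\Delta$. At $2$ we have $X_2=A_2\oplus\Z_2x$ with $Q(x)=6$, so $L_2=A_2\oplus C$ with $x\in C$.
\begin{itemize}
\item If $2\mid\Delta$, then $C$ is the unique maximal lattice of an anisotropic plane.
\item If $2\mid N$, then $C$ is the unique lattice $E(2)$ containing $x$.
\item If $\Delta N$ is odd, then $\ve_2=1$ makes $A_2^\perp$ hyperbolic. It has two lattices $U$ containing $x$. They are interchanged by the isometry which is $-1$ on $X$ and $1$ on $X^\perp$.
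\end{itemize}
So we obtain one vertex. It has type $(2,3,4)$ in the first two cases and type $(2,3,3)$ in the third. Therefore $12v_{233}+8v_{234}=z$.

\subsection{Cusps}\label{cusps}
The relation between cusps and ambiguous binary forms used here goes back to Vinberg \cite{V2}.

Let $c\in S$ be primitive and isotropic, with $(c,S)=N'\Z$. Since $S_p$ is maximal for $p\nmid N$, we have $N'\mid N$. Locally $c$ lies in a summand $U$ if $p\nmid N'$, and by duality in a summand $U(p)$ if $p\mid N'$. Hence
$$S=U(N')\oplus K(N/N'),\qquad c\in U(N'),$$
where $K$ is a positive binary form of discriminant $-\Delta$. The orbit of $c$ determines, and is determined by, $N'$ and the isometry class of $K$. For $N=1$, exactly the forms $K$ of the genus with characters $\ve$ occur, by Proposition \ref{inv}.

The group $\Gamma_c$ is the semidirect product of $O(K)$ and a lattice of translations similar to $K$. So $c$ lies on a mirror if and only if $K$ has a reflection, that is, $K$ is ambiguous. The negative of this reflection is a second one, which proves $(*)$. An ambiguous $K$ has two conjugacy classes of reflections. We have $|A_c|=1$ if $K$ is rectangular or hexagonal, and $|A_c|=2$ otherwise.

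A primitive root of $K(N/N')$ with $Q=m$ is a root of $S$ whose orthogonal complement is isotropic. So $t(m)$ has $\kappa=1$. Conversely, if $\kappa=1$, then a mirror with $Q=m$ contains a cusp.

The number $m$ determines both the orbit of this cusp and the class of the reflection in $O(K)$. Indeed, $N/N'=\gcd(m,N)$. Put $m'=\gcd(m,\Delta)$. In a basis starting with the root, $K$ is $m'x^2+ly^2$ if $q\ge4$, and $m'x^2+m'xy+ly^2$ if $q\le2$, with $l$ fixed by the discriminant.

Thus $m$ contributes $12\kappa/|A_c|$ to \eqref{GB}. This is $12\kappa$ if $q\ge4$ or $\Delta\le4$, and $6\kappa$ otherwise. The proof of Theorem \ref{formula} is complete.\qed

\section{Proof of Basic Theorem \ref{basic}}

\subsection{Estimates for symbols}
Table 4 gives $F_0$ and $F_1$ at the levels we need. They are computed from the definition as follows. Write $n=n_1n_2n_3$, $a=2^in_1n_3$ and $b=2^jn_2n_3$, with $i,j\in\{0,1\}$. For $p\mid n_k$ we then have
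$$(a,b)_p=\leg{u_kn/n_k}p,\qquad (u_1,u_2,u_3)=(2^j,\,2^i,\,-2^{i+j}).$$
Put $\gamma=38/3$ if $3\mid n$, and $\gamma=46/3$ otherwise.

\begin{lemma}\label{est}
Every symbol satisfies
\begin{gather*}
f_1\le8+\tfrac23\tau+2\kappa-\tfrac43P\le\gamma-\tfrac43P,\\
f_2\le8+\tfrac23(\tau_-+\sigma)+2\kappa-\tfrac23(2+\theta)P\le\gamma-\tfrac23(2+\theta)P,\\
f_4\le10-2P\quad\text{if }n\notin\{1,3,5,7,13,15\},\qquad f_8\le24-6P .
\end{gather*}
For $\theta=1$ we also have $f_4=f_1+f_2$. All positive values are the following.
$$
\begin{array}{c|l}
f_1&14:\ 1;\quad 10:\ 3^+,7^+;\quad 8:\ 15^{--};\quad 6:\ 5^+,13^+;\quad 2:\ 21^{++}\\ \hline
f_2&12:\ 3^-,5^-,11^-;\quad 10:\ 1;\quad 8:\ 15^{+-},15^{-+},21^{-+},35^{-+},39^{-+};\quad 6:\ 3^+,5^+;\\
&4:\ 7^-,23^-,15^{--},21^{+-},21^{--},35^{+-},105^{---},165^{---};\quad 2:\ 7^+\\ \hline
f_4&24:\ 1;\quad 16:\ 3^+;\quad 12:\ 5^+,7^+,15^{--};\quad 8:\ 3^-;\quad 4:\ 15^{-+},21^{--}\\ \hline
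f_8&16:\ 1,3^-;\quad 12:\ 5^-;\quad 8:\ 3^+;\quad 4:\ 15^{-+},15^{--}
\end{array}
$$
\end{lemma}

\begin{proof}
Take a prime $\Delta\equiv3\bmod4$ not dividing $n$, and $m=\Delta$. For $N=2n$ and suitable $\ve$, the given symbol is $t(m)$ with $q=2$. If $\theta=1$, it also occurs with $N=n$ and $q=1$. In these cases each $Y_p$ is one orbit, and its stabilizer contains elements of every unit norm. By strong approximation $G$ is transitive on $Y$. So \eqref{GB2} and the counts of Sect.~3 give
\begin{gather*}
6F_0+\tau+12\kappa-2P\le24\qquad(\theta=1),\\
3(F_0+F_1)+\tau_-+\sigma+12\kappa-(2+\theta)P\le24 .
\end{gather*}
The bounds for $f_1$, $f_2$ and $f_8$ follow.

For $f_4$ with $\theta=-1$, take $\Delta=4$, $N=n$ and $m=1$. By \eqref{mu}, $Y_2$ has three points. By Sect.~\ref{rot}, an element of order $3$ in $G_2$ fixes none of them. So $Y_2$ is one orbit, with stabilizer of odd index, and $G$ is again transitive on $Y$. Now \eqref{GB2} gives $3(3F_0+F_1)+\sigma-3P\le24$, whence $f_4\le10-2P$.

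For $\theta=1$ we have $f_4=f_1+f_2\le(82-10P)/3$. This is at most $10-2P$ when $P\ge13$. The symbols with $P\le12$ are covered by Table 4.

Finally, the bounds are positive only for $P\le22$. Among the levels with at least three prime factors, they are positive only for $105$ and $165$. Table 4 then gives the stated values.
\end{proof}

\subsection{A finite list}
Let $d$ and $\nu$ be the odd parts of $\Delta$ and $N$, and put $n=d\nu$. Let $J$ be the set of divisors of $N$ if $\Delta$ is odd, and of $2N$ if $\Delta$ is even.

For $j\in J$, the terms of \eqref{e} with $m=jm'$, $m'\mid d$, form a \emph{column}. It has the \emph{top} term $m=j$, of level $n$. For each divisor $d'<d$ of $d$ it has at most one \emph{lower} term of level $d'\nu$. The number $q$ is constant in a column, and so is $\theta$ if $\Delta$ is odd.

For $p\mid n$ put $\pi_p=(p-1)/2$ if $(j,-\Delta)_p=1$ for all $j\in J$, and $\pi_p=\sqrt{p^2-1}/2$ otherwise. The geometric mean of $P$ over the top terms is at least
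$$\Pi=\prod_{p\mid n}\pi_p .$$

Let $b_q$ be the sum, over the divisors $d'<d$ of $d$, of the largest positive value of $f_q$ at level $d'\nu$, taken as $0$ if there is none. For odd $\Delta$ we form this sum for each $\theta$ separately and take the larger one. Then $b_q$ bounds the sum of the lower terms of a column.

Suppose that $e(S)\ge0$. Bound the top terms by Lemma \ref{est}, and apply the inequality of arithmetic and geometric means. This gives
\begin{equation}\label{test}
\begin{aligned}
\tfrac43\Pi&\le\gamma+b_1+z_0&&\text{if $\Delta N$ is odd},\\
\tfrac23\lambda\Pi&\le\gamma+b_2+z_0&&\text{if }2\mid N,\\
\tfrac4{\sqrt3}\Pi&\le\gamma+10+b_2+b_4+z_0&&\text{if }\Delta=4d,\\
4\sqrt3\,\Pi&\le34+b_4+b_8+z_0&&\text{if }\Delta=8d.
\end{aligned}
\end{equation}
The conventions are these.
\begin{itemize}
\item $z_0=0$ if $\nu>1$. If $\nu=1$, then $z_0=12$ in the first line and $z_0=8$ in the others.
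\item $\lambda=\sqrt3$ if $\Delta\equiv3\bmod8$, since both values of $\theta$ then occur equally often. Otherwise $\lambda=1$.
\item We add $12$ to the right side for $\Delta=3$, and $6$ for $\Delta=4$.
\item The last two lines are not imposed for $n\in\{1,3,5,7,13,15\}$.
\end{itemize}

One refinement shortens the list. Suppose that $N=1$, $8\nmid\Delta$, $d$ is composite and $\prod_{p\mid d}(p+1)/2\ge32$. Since $(d,-\Delta)_p=1$ for all $p$, the terms with $\kappa=1$ come in pairs within a column, of levels $d'$ and $d/d'$.

The sum of the pair with levels $1$ and $d$ still satisfies the bound used for the top term alone. That bound is $\gamma-\frac43\Pi$, $\gamma-\frac23P$ or $10-2P$, for $q=1,2,4$. By Lemma \ref{est} and Table 4, every other pair has sum $\le0$, with four exceptions. These have $q=1$ and levels $\{7,17\}$, $\{11,13\}$, $\{13,15\}$ or $\{13,19\}$, and their sum is $4$. So in this situation we omit the symbols with $\kappa=1$ from $b_q$, and add $4$ if $d\in\{119,143,195,247\}$.

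The right sides of \eqref{test} are bounded, and they depend only on the primes $\le23$ dividing $\Delta N$, on whether $\nu=1$, and on the conventions above. The left sides grow with each prime factor of $n$. Running through the prime factors in increasing order, we find that every remaining pair $(\Delta,N)$ occurs in one of Tables 1, 2, 3 and 5.

\subsection{Evaluation}
It remains to evaluate \eqref{e} for these pairs and all $\ve$. We take the value of a symbol from Table 4 when it is available there. Otherwise we replace it by its bound from Lemma \ref{est}; whenever this is necessary, the resulting sum is already negative. Two examples show the procedure.

\emph{Example: $\Delta=p>3$ prime, $N=1$.} The admissible numbers are $1$ and $p$, with symbols $p^+$ and $1$. So $e(S)=23+\tau+z-p$. Here $\tau=8$ if $p\equiv1\bmod3$ and $z=12$ if $p\equiv3\bmod8$, and each is $0$ otherwise. We get $24$ for $p=7,11,19$, and $0$ for $p=23,31,43$. All other values are negative.

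\emph{Example: $(\Delta,N)=(39,10)$.} Consider the signs at $3,5,13$. Multiplying $m$ by $3$ or $13$ does not change them. Multiplying $m$ by $2$ or $5$ changes the first and the third. So a duality class consists of two sign vectors, each heading two columns. A column has a term of level $15$ if $\eta_{13}=1$, of level $65$ if $\eta_3=1$, and of level $5$ if both hold.
\begin{itemize}
\item The class $\{{+}{-}{+},\,{-}{-}{-}\}$ gives $2((-8+8+0+12)+0)=24$.
\item The class $\{{-}{+}{+},\,{+}{+}{-}\}$ gives $2((-8+8)+(-24-12))=-72$.
\item In the two classes with $\theta=1$, each top term is at most $12-2P\le-16$, and the lower terms of a column add up to at most $10$.
\end{itemize}

The outcome is that $e(S)>0$ exactly for Tables 1 and 2, and $e(S)=0$ exactly for Table 3. Proposition \ref{crit} now gives (1). It also gives (4), because a discrete group of isometries of hyperbolic space which is not virtually abelian contains a non-abelian free group.

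By Proposition \ref{crit} and Sect.~\ref{cusps}, a lattice of Table 3 has parabolic type exactly when a non-ambiguous form $K$ occurs at one of its cusps. Among the discriminants of the isotropic lattices in Table 3, only $\Delta=23,31,55,56,104,136$ have non-ambiguous forms, and these six lattices have $N=1$.

For $\Delta=55$ and $136$ the genus is principal. It consists of the forms with coefficients $(1,1,14)$ and $(4,3,4)$, respectively $(1,0,34)$ and $(2,0,17)$. All four are ambiguous. The other four genera contain the non-ambiguous forms $(2,1,3)$, $(2,1,4)$, $(3,2,5)$ and $(5,4,6)$. This gives (2).

For the remaining $40$ lattices, $A$ is infinite, virtually abelian and has no parabolic elements. This gives (3).\qed

\newpage
\noindent In Tables 1--3 the signs are the $\ve_p$ for the odd primes $p\mid\Delta N$, in increasing order. They determine $\ve_2$. One lattice is listed from each duality class.

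\begin{center}
\textbf{Table 1.} Anisotropic main lattices of elliptic type.
\end{center}
The last column lists the terms of \eqref{e}: the top terms, then the lower terms, then $z$ if it is non-zero.
{\small
$$
\begin{array}{rrl|c|l|c|l}
\Delta&N&\ve&|A|&Q\text{ over }\Q&\text{anisotropic at}&e(S)\\ \hline
3&14&{-}{-}&2&[1,1,7,-21]&7&2(4+4+4)\\
4&5&{-}&2&[1,2,5,-10]&5&2(0+12)\\
4&15&{-}{-}&1&[1,3,5,-15]&5&2(0+12+8+4)\\
7&2&{-}&2&[1,1,1,-7]&2&4+4+16\\
7&6&{+}{-}&1&[1,1,21,-3]&2&2(4+8+12)\\
7&10&{+}{-}&1&[1,5,5,-7]&2&2(4+8+12)\\
7&22&{+}{-}&1&[1,1,77,-11]&2,11&4(0+12)\\
7&30&{+}{-}{+}&2&[1,1,105,-15]&2&2(-8+0+0+4+8+8)\\
8&3&{-}&1&[1,3,3,-2]&3&2(16+8)\\
8&15&{-}{-}&1&[1,1,30,-15]&3&2(4+4+4+12)\\
11&6&{-}{-}&2&[1,3,3,-11]&3&2(0+0+12)\\
15&2&{-}{+}&1&[1,1,1,-15]&2&8+8+12+12+8\\
15&14&{+}{-}{+}&2&[1,1,105,-7]&2&-8+0+0+4+4+8+4+8+4\\
20&3&{-}{+}&1&[1,3,3,-5]&3&4+12+8+4+8+12\\
23&2&{-}&2&[1,1,1,-23]&2&4+4+16\\
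23&6&{-}{+}&1&[1,1,69,-3]&2,3&4(0+12)\\
24&5&{+}{-}&2&[1,2,15,-5]&5&-4+4+0+12+12+0\\
35&6&{-}{+}{-}&2&[1,3,3,-35]&3&0-8-8+4+8+4+8+4+12\\
39&2&{-}{+}&2&[1,1,1,-39]&2&-4+8+0+12+8\\
39&10&{+}{-}{+}&2&[1,2,390,-5]&2,5&2(-8+0+8+0+12)\\
55&2&{+}{-}&2&[1,1,1,-55]&2&-4-4+12+12+8\\
56&3&{-}{-}&2&[1,3,3,-14]&3&0+0-4+4+16+8
\end{array}
$$}

\begin{center}
\textbf{Table 2.} Isotropic main lattices of elliptic type.
\end{center}
We write $\Delta^{\ve}$ if $N=1$, and $(\Delta,N)^{\ve}$ otherwise.

\smallskip\noindent
$|A|=1$ (16 lattices): $3^+$, $4$, $8$, $20^+$, $24^+$, $24^-$, $40^-$, $56^+$, $84^{+-}$, $120^{++}$, $(3,2)^+$, $(3,7)^{++}$, $(3,10)^{++}$, $(4,3)^+$, $(4,5)^+$, $(8,3)^+$.

\smallskip\noindent
$|A|=2$ (31 lattices): $7^+$, $11^+$, $15^{--}$, $19^+$, $20^-$, $35^{--}$, $39^{++}$, $40^+$, $52^+$, $68^+$, $84^{++}$, $84^{--}$, $120^{+-}$, $120^{-+}$, $120^{--}$, $132^{++}$, $168^{+-}$, $168^{--}$, $(3,5)^{++}$, $(3,13)^{++}$, $(3,14)^{++}$, $(4,7)^+$, $(4,15)^{++}$, $(7,2)^+$, $(8,5)^+$, $(11,2)^+$, $(15,2)^{++}$, $(20,3)^{++}$, $(35,2)^{+-}$, $(40,3)^{++}$, $(40,3)^{+-}$.

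\smallskip\noindent
$|A|=4$ (2 lattices): $15^{++}$, $(7,3)^{++}$.

\begin{center}
\textbf{Table 3.} Main lattices with $e(S)=0$, in the notation of Table 2.
\end{center}

\noindent
Parabolic type (4 lattices): $23^+$ and $31^+$, with $e=-14+14$; $56^-$, with $e=-8+0+8$; $104^-$, with $e=-24+0+16+8$.

\smallskip\noindent
Other isotropic lattices (26): $35^{++}$, $43^+$, $51^{++}$, $51^{--}$, $52^-$, $55^{++}$, $84^{-+}$, $88^+$, $88^-$, $91^{--}$, $132^{-+}$, $132^{--}$, $136^+$, $168^{-+}$, $(3,11)^{++}$, $(3,22)^{++}$, $(4,11)^+$, $(4,13)^+$, $(4,21)^{++}$, $(7,6)^{++}$, $(8,7)^+$, $(11,3)^{++}$, $(19,2)^+$, $(24,5)^{++}$, $(35,2)^{++}$, $(51,2)^{+-}$.

\smallskip\noindent
Anisotropic lattices (14): $(3,7)^{--}$, $(8,21)^{-+}$, $(11,3)^{--}$, $(11,15)^{--+}$, $(31,2)^-$, $(31,10)^{-+}$, $(35,3)^{-+-}$, $(47,2)^-$, $(47,6)^{-+}$, $(55,6)^{-++}$, $(87,2)^{+-}$, $(95,2)^{+-}$, $(95,6)^{-++}$, $(231,2)^{---}$.

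\begin{center}
\textbf{Table 4.} The pairs $F_0,F_1$.
\end{center}
For $n=1$ the pair is $1,3$. For $n=p$ and $n=pp'$ we have:
{\small
$$
\begin{array}{c|cc}
p\bmod8&+&-\\ \hline
1&3,9&0,0\\ 3&2,4&1,5\\ 5&3,3&0,6\\ 7&2,6&1,3
\end{array}
\qquad
\begin{array}{cc|cccc}
p,p'\bmod8&\leg{p'}p&{+}{+}&{+}{-}&{-}{+}&{-}{-}\\ \hline
3,1&+&6,12&0,0&3,15&0,0\\
3,1&-&2,4&2,10&1,5&4,8\\
3,3&+&4,8&2,4&0,6&3,9\\
3,5&+&6,4&0,8&3,5&0,10\\
3,5&-&2,8&2,6&1,7&4,6\\
3,7&+&4,4&2,8&0,8&3,7\\
3,7&-&4,8&0,6&2,10&3,3\\
5,1&+&9,9&0,0&0,18&0,0\\
5,1&-&3,3&0,12&0,6&6,6\\
5,5&+&9,3&0,6&0,6&0,12\\
5,5&-&3,9&0,6&0,6&6,6\\
5,7&+&6,6&3,3&0,12&0,6\\
5,7&-&2,6&1,9&2,6&4,6\\
7,1&+&6,18&0,0&3,9&0,0\\
7,1&-&2,6&2,6&1,3&4,12\\
7,7&+&4,12&2,6&0,0&3,9
\end{array}
$$}
In the right-hand table the signs are $\eta_p,\eta_{p'}$, and $p$ need not be the smaller prime. For three primes, a single entry denotes $F_0+F_1$:
{\small
$$
\begin{array}{c|cccc|cccc}
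n&{+}{+}{-}&{+}{-}{+}&{-}{+}{+}&{-}{-}{-}&{+}{+}{+}&{+}{-}{-}&{-}{+}{-}&{-}{-}{+}\\ \hline
105&0,10&2,10&2,10&2,8&6,10&4,12&7,9&4,12\\
165&0,14&4,8&2,12&0,10&4,8&6,10&3,11&8,8\\
195&12&16&10&12\\
231&12&12&12&12\\
255&12&12&12&12\\
285&14&8&14&14
\end{array}
$$}

\begin{center}
\textbf{Table 5.} The other pairs $(\Delta,N)$ left by Sect.~4.2. For these, $e(S)<0$ for every $\ve$.
\end{center}

\noindent (a) The pairs for which $n$ has at most two prime factors, arranged by the largest value of $e(S)$. A single number $\Delta$ stands for $(\Delta,1)$.
{\small
\begin{center}
\begin{tabular}{r|p{0.8\textwidth}}
$-12$&(7,5)\\
$-24$&47, 59, 87, 95, 116, 264, 280, (71,2), (111,2), (119,2), (143,2), (3,17), (3,19), (3,26), (4,17), (11,5), (11,10), (19,3), (20,7), (23,3), (24,7), (31,6), (52,3), (68,3), (104,3)\\
$-36$&111\\
$-48$&148, 152, 228, 260, 312, 340, (43,2), (79,2), (91,2), (159,2), (3,23), (3,31), (3,34), (3,38), (4,19), (4,35), (7,26), (11,7), (19,6), (23,10), (71,6)\\
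$-72$&164, 184, 276, 308, 408, (115,2), (183,2), (215,2), (3,37), (4,23), (4,33), (8,13), (19,10), (56,5), (88,3)\\
$-96$&212, 372, 440, (123,2), (3,46), (4,39), (20,11), (52,5), (116,3)\\
$-120$&456, (3,62), (4,51), (68,5), (152,3)\\
$-144$&552, (3,58), (4,65)\\
$-168$&(4,55), (164,3)
\end{tabular}
\end{center}}

\noindent (b) The pairs for which $n$ has at least three prime factors.

\smallskip\noindent
$N=1$: $\Delta=195$, 231, 255, 420, 660, 840, 1092, 1140, 1320.

\noindent
$N=2$: $\Delta=195$, 255, 399, 455, 615, 1155, 2415.

\noindent
$N>2$: (3,35), (3,70), (3,91), (3,110), (3,130), (4,105), (7,15), (11,30), (15,7), (15,22), (15,26), (20,21), (23,30), (39,5), (39,14), (51,10), (55,3), (55,14), (56,15), (84,5), (91,6), (119,6), (132,5), (143,6), (231,10), (260,3), (280,3), (308,3), (340,3), (455,6).

\end{document}
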